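\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\mP}{\mathcal P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\id}{\mathrm{id}}

\title{A counterexample to Kennard's periodicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected finite complex whose modulo 3 cohomology is periodic up to degree 18, with minimal period 6. This disproves the odd-primary part of Kennard's conjectured extension of the Hopf invariant one theorem to periodic cohomology. The conjectured conclusion holds when the periodicity isomorphism is a module map over a suitable subalgebra of the Steenrod algebra, and the obstruction to being a module map is nonzero in the cohomology ring of the example. We realize that ring by attaching two cones to a principal $\CP^\infty$-bundle over a Moore space.
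\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a projective space is a polynomial or truncated polynomial algebra on one generator. There are few possible degrees for such a generator. Adams~\cite{adams} showed that if $H^*(X;\F_2)$ is generated by a class $x$ of degree $k$ with $x^2\neq0$, then $k$ is $1$, $2$, $4$, or $8$. At an odd prime $p$, Liulevicius~\cite{liu} and Shimada--Yamanoshita~\cite{sy} showed that a single generator with $x^p\neq 0$ has degree
\[
k=2\lambda,\qquad \lambda \mid p-1 .
\]
At the prime 3 this leaves only the degrees $2$ and $4$, which occur for $\CP^\infty$ and $\HP^\infty$.

A weaker condition on a class $x$ of degree $k$ is that multiplication by $x$ identify $H^i$ with $H^{i+k}$ in a range of degrees, with no restriction on the groups below degree $k$. Periodicity of this kind arises in Riemannian geometry, where Wilking's connectedness theorem~\cite{wilking} produces it from totally geodesic submanifolds of positively curved manifolds. In his work on the Hopf conjecture, Kennard~\cite{kennard} proved that if the modulo $p$ cohomology of a space is periodic up to degree $pk$, with minimal period $k$, then $k$ is a power of two when $p=2$, and
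\[
k=2\lambda p^r,\qquad \lambda\mid p-1,\quad r\geq0,
\]
when $p$ is odd. He conjectured that the stronger restrictions for a single generator also persist~\cite[Conjecture 6.3]{kennard}. For odd $p$, the conjecture is that $r=0$. Kennard's theorem has since been refined by Nienhaus~\cite{nienhaus} and extended by Kennard, Mouill\'e, and Nienhaus~\cite{kmn}. Harper and Kennard~\cite{hk} proved a special case of the conjecture using secondary operations. To our knowledge no example with $r>0$ was known.

We show that the conjecture is false. There is a simply connected complex $X$, with one cell in each even dimension from $0$ to $18$, whose integral cohomology is the subring
\[
\Z[3u,\,3u^2,\,u^3]\subset\Z[u],\qquad |u|=2,
\]
truncated above degree $18$. Modulo 3, the class $u^3$ induces periodicity up to degree $18$, and no class of lower degree does.

A related observation is due to Douglas, Henriques, and Hill~\cite{dhh}. A Thom isomorphism commutes with a subalgebra of the Steenrod algebra when that subalgebra annihilates the Thom class, and characteristic classes measure the failure. They use this to compare a manifold with its dual. We apply it to the periodicity isomorphism, with $x$ in the role of the Thom class. A counterexample must then have a nonzero characteristic class, and the ring above has one.

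Section~\ref{sec-ops} treats operation-preserving periodicity and describes the ring. Section~\ref{sec-ex} constructs the example. The appendix contains two computations with the four-dimensional Moore space.

\section{Operation-preserving periodicity and period obstructions}\label{sec-ops}

In this section $p$ is odd, spaces are connected, and cohomology has coefficients in $\F_p$. Following~\cite{dhh}, we write $\A(r)$ for the subalgebra of the Steenrod algebra generated by $\beta$ and the $\mP^{p^i}$ with $0\le i<r$. It contains every operation of degree less than that of $\mP^{p^r}$.

\begin{defn}[\cite{kennard}]
A nonzero class $x\in H^k(X)$, with $k>0$, \emph{induces periodicity up to degree $n$} if multiplication by $x$ from $H^i(X)$ to $H^{i+k}(X)$ is surjective for $0\le i<n-k$ and injective for $0<i\le n-k$. The \emph{minimal period} is the least degree of such a class.
\end{defn}

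The argument of~\cite[Theorem 2.2]{dhh} applies to any class $x$ of even degree.

\begin{lemma}\label{lem-linear}
Multiplication by $x$ is a map of $\A(r)$-modules if and only if the generators of $\A(r)$ annihilate $x$.
\end{lemma}

\begin{proof}
For necessity, apply the generators to $x\cdot1$. Conversely, if they annihilate $x$, then $\mP^jx=0$ for $0<j<p^r$, and the Cartan formula gives the claim.
\end{proof}

The next result follows Adams' strategy, as does the work of Harper and Kennard~\cite{hk}. We include it as a constraint on counterexamples, and claim no novelty for its method.

\begin{thm}\label{thm-linear}
Suppose $x$ induces periodicity up to degree $pk$ and has the minimal degree $k=2\lambda p^r$, where $\lambda\mid p-1$. If multiplication by $x$ is a map of $\A(r)$-modules, then $r=0$.
\end{thm}

\begin{proof}
Assume $r\geq1$. Since $\mP^{k/2}x=x^p\neq0$ and $k/2<p^{r+1}$, the generators of $\A(r+1)$ cannot all annihilate $x$. Hence $\mP^{p^r}x\neq0$. The degree of this class is a multiple of $k$ and is at most $pk$.

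By the secondary factorization of $\mP^{p^r}$~\cite{liu,sy}, the class $\mP^{p^r}x$ is a sum of classes $\theta(w)$, where $\theta$ is one of the generators of $\A(r)$. Write $w=x^ly$ with $|y|<k$, so that $\theta(w)=x^l\theta(y)$. As $|\theta|<k$, the class $\theta(y)$ has degree exactly $k$. Some term is nonzero, so $x=\theta(y)$ for some $\theta$ and $y$.

Kennard proves that $x$ is not in the image of any $\mP^i$ with $i>0$~\cite[Section 2]{kennard}. Therefore $x=\beta y$. An Adem relation and the vanishing of $\mP^{k/2}y$ give
\[
x^p=\mP^{k/2}\beta y=\mP^1\beta\mP^{k/2-1}y .
\]
Write $\beta\mP^{k/2-1}y=x^{p-1}y'$. Then $x^p=x^{p-1}\mP^1y'$, so $x=\mP^1y'$, a contradiction.
\end{proof}

Take $p=3$ and $k=6$, and suppose $X$ is simply connected. Periodicity gives $\beta x=0$ and $\mP^1x=q\,x$ for a unique class $q\in H^4(X)$. This has the form of the Thom identity, with $q$ as the first Milnor--Wu class. Theorem~\ref{thm-linear} says:
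\begin{quote}
\emph{If the modulo 3 cohomology of a simply connected space is periodic up to degree 18 with minimal period 6, then its Milnor--Wu class $q$ is nonzero.}
\end{quote}
For the Euler class of a complex bundle, $q$ is the sum of the squares of the Chern roots. The sum of three copies of the canonical line bundle over $\CP^\infty$ has Chern classes $3u$, $3u^2$, $u^3$, and its power sum is $3u^2$. That class is divisible by $3$ in $\Z[u]$, but not in the ring
\[
R=\Z[3u,3u^2,u^3]
\]
generated by the Chern classes. We try to realize $R$. It has an additive basis consisting of $u^j$ for $3\mid j$ and $3u^j$ for $3\nmid j$.

\section{Examples}\label{sec-ex}

\begin{thm}\label{thm-main}
There is a simply connected CW complex $X$, with one cell in each of the dimensions $0,2,\dots,18$, such that $H^*(X;\Z)\cong R/R^{>18}$ as rings.
\end{thm}

\begin{cor}\label{cor-main}
The ring $H^*(X;\F_3)$ is periodic up to degree $18$ with minimal period $6$. In particular Kennard's conjecture is false.
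\end{cor}

\begin{proof}
Let $y_1,y_2,x$ be the reductions of $3u,3u^2,u^3$. The classes $x^i$, $x^iy_1$, $x^iy_2$ of degree at most $18$ form a basis, so $x$ induces periodicity up to degree $18$. A class of lower degree that induced periodicity would have nonzero square. But $(3u)^2=3\cdot3u^2$ and $(3u^2)^2=3\cdot 3u^4$, so $y_1^2=y_2^2=0$.
\end{proof}

Table~\ref{table} compares $X$ with two familiar spaces, the second stage of the James construction on $S^6$ and the 3-connected cover of $S^3$. (For the realization of algebras resembling the cohomology of the latter, see~\cite{abn}.) It also lists the two intermediate stages $E$ and $E'$ of our construction.

\begin{table}[ht]
\centering
\caption{Modulo 3 periodicity induced by a class $x$ of degree 6.}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Space & $x^3\neq0$? & Periodic up to degree & Obstruction\\ \hline
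$J_2(S^6)$ & No & 17 & $x^3=0$\\ \hline
$S^3\langle3\rangle$ & Yes & 7 & $\beta x\neq0$\\ \hline
$E$ & Yes & 6 & torsion in $H^7(E;\Z)$\\ \hline
$E'$ & Yes & 12 & torsion in $H^{13}(E';\Z)$\\ \hline
$X$ & Yes & 18 & ---\\ \hline
\end{tabular}
\end{table}

Write $P^n(m)=S^{n-1}\cup_m e^n$ and $P^n=P^n(3)$, and let $\rho\colon P^n\to S^n$ be the pinch map. Set $\pi_n(Y;\Z/3)=[P^n,Y]$. The \emph{loop Hurewicz image} of a map $P^n\to Y$ is the image in $H_{n-1}(\Omega Y;\F_3)$ of the top class of $P^{n-1}$ under the adjoint. Let $\alpha_1(n)$ generate the 3-primary part of $\pi_{n+3}(S^n)$, chosen as the suspension of $\alpha_1(3)$. We use Toda's relation $\alpha_1(6)\circ\alpha_1(9)=0$~\cite{toda}.

Let $h\colon P^3\to K(\Z,3)$ be the pullback along $\rho$ of the fundamental class of $S^3$, and let $E$ be its homotopy fibre. Then $E$ is simply connected, and $E\to P^3$ is a principal fibration with group $G=\Omega K(\Z,3)\simeq\CP^\infty$. A map from a 3-connected complex to $P^3$ lifts uniquely to $E$ up to homotopy, and we give the lift the same name.

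\begin{lemma}\label{lem-E}
Restriction to $G$ identifies $H^{\mathrm{even}}(E;\Z)$ with $R$. The group $H^{2j+1}(E;\Z)$ is $\Z/3$ if $j$ is a positive multiple of $3$, and is zero otherwise.
\end{lemma}

\begin{proof}
The base has $H^0=\Z$, $H^3=\Z/3\{h\}$, and no other cohomology. The only differential in the Serre spectral sequence is $d_3(u^j)=\pm j\,h\,u^{j-1}$.
\end{proof}

It thus suffices to remove the torsion in degrees $7$ and $13$. We do so by coning off two Moore spaces.

Regard $P^2$ as the unit disc with its boundary divided by the cube roots of unity. Complex conjugation suspends to an involution $\psi$ of $P^3$ that acts by $-1$ on reduced homology and cohomology. It lifts to a self-map $\psi$ of $E$, which acts on $H^{2j}(E;\Z)$ by $(-1)^j$. The algebra $H_*(\Omega P^3;\F_3)$ is the tensor algebra $T(a,b)$ on primitive classes of degrees $1$ and $2$, with $\beta b=\pm a$, and $\psi$ negates both generators.

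\begin{lemma}\label{lem-f}
There is a map $f\colon P^7\to P^3$ such that
\begin{enumerate}
\item $f$ maps $H_6(P^7;\Z)$ isomorphically onto the torsion subgroup of $H_6(E;\Z)$;
\item $\psi\circ f=-f$;
\item the loop Hurewicz image of $f$ in $T(a,b)$ is a multiple of $b^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohen and Neisendorfer~\cite{cn} proved that $\rho\colon P^3\to S^3$ induces a split epimorphism onto the 3-primary part of $\pi_6(S^3)$. So there is a map $f\colon P^7\to P^3$ with $\rho f|_{S^6}=\alpha_1(3)$. Any such map satisfies (1), because $\rho$ lifts to $E\to S^3\langle3\rangle$ and $\alpha_1(3)$ has nonzero Hurewicz image in $H_6(S^3\langle3\rangle;\Z)=\Z/3$.

Bigrade $T(a,b)$ by the number of occurrences of $a$ and of $b$. The loop Hurewicz image of $f$ is primitive, with components in bidegrees $(6,0)$, $(4,1)$, $(2,2)$, and $(0,3)$. The primitives in bidegree $(4,1)$ are spanned by $\mathrm{ad}(a)^4b$. Up to sign, this is the loop Hurewicz image of the iterated Whitehead product of the identity of $P^3$ with four copies of the inclusion $\iota\colon S^2\to P^3$. The map $\rho$ kills that product, since $S^3$ is an H-space. Subtracting a multiple of it from $f$ removes the $(4,1)$ component. Now replace $f$ by $\frac12(f-\psi f)$. This preserves $\rho f$, achieves (2), and removes the components in bidegrees $(6,0)$ and $(2,2)$.
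\end{proof}

Put
\[
E'=E\cup_fC(P^7),\qquad W=P^3\cup_fC(P^7).
\]
The projection extends to $E'\to W$, and by (2) the map $\psi$ extends to $E'$. By (1), the inclusion $E\to E'$ is an isomorphism on integral cohomology, except that $H^7(E';\Z)=0$.

The obstruction to the second cone will factor through the Whitehead product
\[
g=[\id,f]\colon P^2\wedge P^7\longrightarrow P^3 ,
\]
which we lift to $E$. Its source splits as $P^8\vee P^9$, where $P^8=S^1\wedge P^7$.

\begin{prop}\label{prop-g}
In $E'$, the restriction of $g$ to $P^8$ is null, and its restriction $\gamma$ to $P^9$ has the form $\zeta\circ\alpha_1(6)\circ\rho$ for some $\zeta\in\pi_6(E')$.
\end{prop}

\begin{proof}
The restriction to $P^8$ is $[\iota,f]$. Since $\iota$ lifts to $E$, this is a Whitehead product in $E$ with $f$ as one factor, so it vanishes in $E'$.

We next show that $\psi\gamma=\gamma$. By Lemma~\ref{lem-f}(2), the map $\psi g=[\psi,-f]$ is the composite of $g$ with a self-map of $P^8\vee P^9$ that induces the identity on modulo 3 homology. Self-maps of this wedge are detected by modulo 3 homology, so $\psi g=g$.

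Let $Z$ be the 2-connected cover of $E'$. It is the circle bundle with Euler class $3u$, and we regard $\gamma$ as an element of $\pi_9(Z;\Z/3)$. By the Gysin sequence, $H^*(Z;\Z)$ agrees with $R/(3u)R$ through degree $11$. Hence the only nonzero reduced homology groups of $Z$ through degree $10$ are
\[
H_3=\Z/3,\qquad H_5=\Z/9,\qquad H_9=\Z/3,
\]
and $\psi$ acts on them by $+1$, $-1$, and $-1$. Give $Z$ a minimal cell structure, make $\psi$ cellular, and let $S$ be the 8-skeleton. As $\pi_4(P^4)=\pi_5(P^4)=0$ by Lemma~\ref{lem-P4}, we have $S\simeq P^4\vee P^6(9)$. The map $\psi$ acts by $-1$ on $\pi_9(Z,S;\Z/3)\cong H_9(Z;\F_3)$. So the image of $\gamma$ in this group is zero, and $\gamma$ comes from $S$.

On $P^4$ the map $\psi$ is homotopic to the inclusion. If $i$ is the inclusion of $P^6(9)$, then $\psi i=-i+\varepsilon$ for some $\varepsilon\in[P^6(9),P^4]$. Replacing $i$ by $i-\frac12\varepsilon$, we may assume that $\psi|_S=1\vee(-1)$. Now
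\[
\pi_9(S;\Z/3)=\pi_9(P^4;\Z/3)\oplus\pi_9(N;\Z/3),
\]
where $N\simeq(\Omega P^4)_+\wedge P^6(9)$ is the fibre of the retraction $S\to P^4$~\cite{gray}. On $N$ the map $\psi$ induces $1\wedge(-1)$. The space $N$ is 4-connected, so $\pi_8(N)$ is stable, and the kernel of stabilization on $\pi_9(N)$ is generated by Whitehead products of elements of $\pi_5(N)=\Z/9$. Those products vanish, since the Whitehead square of an odd sphere has order at most two. Thus $\psi$ acts by $-1$ on $\pi_8(N)$ and $\pi_9(N)$, and $(1+\psi)^2=0$ on $\pi_9(N;\Z/3)$. Write $\gamma=\gamma_1+\gamma_2$, with $\gamma_1$ coming from $P^4$ and $\gamma_2$ from $N$. Both $\gamma$ and $\gamma_1$ are fixed by $\psi$, hence so is $\gamma_2$, and $4\gamma_2=0$. Therefore $\gamma$ is the image of a class $\tilde\gamma\in\pi_9(P^4;\Z/3)$.

The composite $P^4\to Z\to E'\to W$ is an isomorphism on $\pi_3$. The group $\pi_3(W)=\pi_3(P^3)=\Z/3$ is generated by $[\iota,\iota]$, and $\pi_4(W)=\pi_4(Z)=0$. So up to sign this composite is the Whitehead product $[\iota,\id]$. It kills $\tilde\gamma$, because $f$, and with it $g$, is null in $W$. By Lemma~\ref{lem-inj}, the loop Hurewicz image of $\tilde\gamma$ is zero. Lemma~\ref{lem-P4} now gives the factorization.
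\end{proof}

\begin{cor}\label{cor-g}
For every map $\theta\colon P^{12}\to P^2\wedge P^7$, the composite $g\theta$ is null in the 12-skeleton of $E'$.
\end{cor}

\begin{proof}
The homotopies in Proposition~\ref{prop-g} have dimension at most $10$, so they take place in the 12-skeleton. For connectivity reasons $\theta$ is a sum of maps $\theta_8$ to $P^8$ and $\theta_9$ to $P^9$. Then $g\theta=\zeta\circ\alpha_1(6)\circ\rho\,\theta_9$. The group $[P^{12},S^9]$ is generated by $\alpha_1(9)\circ\rho$, and $\alpha_1(6)\circ\alpha_1(9)=0$.
\end{proof}

\begin{prop}\label{prop-second}
There is a map $f'\colon P^{13}\to E'$ that is nonzero on $H_{13}(-;\F_3)$.
\end{prop}

\begin{proof}
Let $P^2\subset L'\subset L$ be the skeleta of dimensions $2$, $4$, and $6$ of the infinite lens space $B\Z/3$. Through degree $6$ we have $H^*(L;\F_3)=\Lambda(s)\otimes\F_3[t]$. Holzsager's splitting of $\Sigma B\Z/3$~\cite{holzsager} gives $\Sigma L'\simeq P^3\vee P^5$, so there is a retraction $\Sigma L'\to P^3$. Its adjoint $\ell\colon L'\to\Omega P^3$ extends the canonical map on $P^2$. The composite $\Omega h\circ\ell$ extends to a map $c\colon L\to G$ with $c^*u=\pm t$. Use the action of $G$ on $E$ to define
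\[
\varphi\colon L\times P^7\to E,\qquad \varphi(l,m)=c(l)\cdot f(m).
\]
Let $x\in H^6(E;\Z)$ correspond to $u^3$, and let $z$ generate $H^7(E;\Z)$. Since $\varphi$ factors through $G\times P^7$, modulo 3 we have $\varphi^*z=1\otimes f^*z$ and
\[
\varphi^*(xz)=\pm\, t^3\otimes f^*z\neq0 .
\]
So $\varphi$ is nonzero on $H_{13}(-;\F_3)$.

On $L'$ the map $\varphi$ factors through $\Omega P^3\to G\to E$, and so has a canonical nullhomotopy. On $P^7$ it is $f$, which is null in $E'$. These nullhomotopies give a map
\[
\Phi\colon K=(L\times P^7)/(L'\vee P^7)\longrightarrow E',
\]
again nonzero on $H_{13}(-;\F_3)$. We take $\Phi$ to be cellular. Its restriction to $P^2\wedge P^7$ is $\pm g$. Indeed, the projection to $P^3$ of the map on $(P^2\times P^7)\cup C(P^2)$ factors as
\[
(P^2\times P^7)\cup C(P^2)\longrightarrow P^3\vee P^7\xrightarrow{(\id,f)}P^3 ,
\]
where the first arrow is the projection on the product and the quotient map on the cone. Its source splits as $P^7\vee(P^2\wedge P^7)$, and the first arrow is the inclusion on one summand and the universal Whitehead product on the other~\cite{gray}.

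Consider the 11-dimensional subcomplex
\[
K_0=(L/L')\vee(L'\wedge P^7)\subset K .
\]
Here $L/L'=P^6$ and $K/K_0=P^6\wedge P^7\simeq P^{12}\vee P^{13}$. The pair $(K,K_0)$ is 10-connected and $K_0$ is 4-connected. By the Blakers--Massey theorem, the summand $P^{13}$ determines a class $\tau\in\pi_{13}(K,K_0;\Z/3)$, whose Hurewicz image generates $H_{13}(K,K_0;\F_3)=H_{13}(K;\F_3)$.

We claim that $\partial\tau$ comes from $P^2\wedge P^7$. It lies in
\[
\pi_{12}(K_0;\Z/3)=\pi_{12}(P^6;\Z/3)\oplus\pi_{12}(L'\wedge P^7;\Z/3)\oplus D,
\]
where $D$ is the cross term. The complex $P^6\wedge L'\wedge P^7$ is 11-connected, so the Blakers--Massey and Hurewicz theorems give
\[
D\cong\pi_{13}(P^6\wedge L'\wedge P^7;\Z/3)\cong H_{13}(P^6\wedge L\wedge P^7;\F_3).
\]
The first component of $\partial\tau$ is zero, because $K$ retracts onto $L/L'$. The component in $D$ is the image of the top class of $K$ under the reduced diagonal $K\to(L/L')\wedge(L\wedge P^7)$. It is dual to the cup products in $L\times P^7$ of a class in $H^{\geq5}(L;\F_3)$ with a class in $H^{\geq1}(L;\F_3)\otimes\tilde H^*(P^7;\F_3)$. These all vanish, since $st^2\cdot s=0$ and $L$ has dimension $6$.

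The remaining component is a boundary class for the pair $(L\wedge P^7,L'\wedge P^7)$. We have $L/P^2\simeq P^4\vee P^6$, as $\pi_4(P^4)=\pi_5(P^4)=0$. So this component maps to zero in $(L'/P^2)\wedge P^7$. The pair $(L'\wedge P^7,P^2\wedge P^7)$ is 8-connected and its subspace is 6-connected, so one more application of Blakers--Massey proves the claim.

Let $Y$ be the 12-skeleton of $E'$. By the claim and Corollary~\ref{cor-g}, the class $\Phi_*\partial\tau$ is zero in $\pi_{12}(Y;\Z/3)$. Hence $\Phi_*\tau\in\pi_{13}(E',Y;\Z/3)$ lifts to a class $f'\in\pi_{13}(E';\Z/3)$. The map $H_{13}(E';\F_3)\to H_{13}(E',Y;\F_3)$ is injective, so $f'$ has the same Hurewicz image as the top class of $K$, and this is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-E} we have $H_{13}(E';\Z)=0$ and $H_{12}(E';\Z)=\Z\oplus\Z/3$. So $f'$ maps $H_{12}(P^{13};\Z)$ isomorphically onto the torsion subgroup. The space $E''=E'\cup_{f'}C(P^{13})$ is simply connected and of finite type. Its odd integral cohomology vanishes below degree $19$, and restriction to $E$ identifies its even cohomology ring with $R$. A minimal cell structure on $E''$ has one cell in each of the dimensions $0,2,\dots,16$, and two cells in dimension $18$, corresponding to the summands of $H_{18}(E'';\Z)=\Z\oplus\Z/3$. Let $X$ be the 16-skeleton together with the 18-cell for the summand $\Z$. Then $X\to E''$ induces an isomorphism on integral cohomology through degree $18$.
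\end{proof}

\begin{remark}
There is also a 2-connected counterexample, namely the circle bundle over $X$ with Euler class $3u$. By the Gysin sequence, its modulo 3 cohomology through degree $18$ is that of a free $\F_3[x]$-module on generators of degrees $0$, $3$, $4$, and $5$, and the last three have square zero. Replacing $X$ by the boundary of a regular neighbourhood in a Euclidean space of large dimension gives a counterexample that is a closed smooth manifold.
\end{remark}

\begin{remark}
Our construction is specific to the prime 3. It does not decide the conjecture at the prime 2 or at primes $p\geq5$. Nor does it decide the special case of a closed manifold whose cohomology is periodic all the way up to its dimension.
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{thm}{0}
\section*{Appendix. The Moore space $P^4$}

We use the splitting of Cohen, Moore, and Neisendorfer~\cite[Theorem 1.1]{cmn}, which in this case reads
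\[
\Omega P^4\simeq S^3\{3\}\times\Omega(P^7\vee P^9\vee P^{11}\vee\cdots).
\]
Here $S^3\{3\}$ is the fibre of the self-map of $S^3$ of degree $3$. We also use that the 3-primary part of $\pi_j(S^3)$ vanishes for $j=4,5,7,8$, and is generated by $\alpha_1(3)\circ\alpha_1(6)$ for $j=9$~\cite{toda}.

\begin{lemma}\label{lem-P4}
The groups $\pi_4(P^4)$ and $\pi_5(P^4)$ vanish. Every class in $\pi_9(P^4;\Z/3)$ with zero loop Hurewicz image has the form $\zeta\circ\alpha_1(6)\circ\rho$ for some $\zeta\in\pi_6(P^4)$.
\end{lemma}

\begin{proof}
The group $\pi_j(S^3\{3\})$ is an extension of the 3-torsion in $\pi_j(S^3)$ by $\pi_{j+1}(S^3)/3$. It vanishes for $j=3,4,7$, which gives the first statement. For $j=8$ it is generated by a composite $S^8\to S^5\to\Omega S^3\to S^3\{3\}$ whose first map is $\alpha_1(5)$. For connectivity reasons,
\[
\pi_9(P^4;\Z/3)\cong\pi_8(S^3\{3\};\Z/3)\oplus[P^9,P^7]\oplus[P^9,P^9].
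\]
The second summand is generated by $P^9\to S^9\to S^6\to P^7$, with middle map $\alpha_1(6)$. So all elements of the first two summands have the stated form, and they have zero loop Hurewicz image. The third summand is generated by the identity, and the loop Hurewicz map is injective on it.
\end{proof}

\begin{lemma}\label{lem-inj}
The map $[\iota,\id]\colon P^4\to P^3\subset W$ induces an injection $H_8(\Omega P^4;\F_3)\to H_8(\Omega W;\F_3)$.
\end{lemma}

\begin{proof}
The algebra $H_*(\Omega P^4;\F_3)$ is a tensor algebra on classes of degrees $2$ and $3$. Up to units they map to $a^2$ and $ba-ab$ in $T(a,b)$. By the Adams--Hilton model~\cite{ah} and Lemma~\ref{lem-f}(3), the kernel of $T(a,b)\to H_*(\Omega W;\F_3)$ in degree $8$ lies in the two-sided ideal generated by $b^3$ and
\[
\sigma=\pm\beta(b^3)=bba+bab+abb .
\]
This ideal is bigraded. In degree $8$, the words in $a^2$ and $ba-ab$ lie in bidegrees $(8,0)$ and $(4,2)$. The ideal is zero in the first of these, and in the second it is spanned by the elements $a^i\sigma a^{3-i}$.

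Order monomials of equal length lexicographically, with $b>a$. The elements $a^i\sigma a^{3-i}$ have distinct leading monomials, each of which contains $bb$. The words in $a^2$ and $ba-ab$ also have distinct leading monomials. These are words in $aa$ and $ba$, so none contains $bb$. Hence no nontrivial linear combination of those words lies in the ideal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{ah} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{abn} J. Aguad\'e, C. Broto, and D. Notbohm, \emph{Homotopy classification of spaces with interesting cohomology and a conjecture of Cooke, I}, Topology 33 (1994), 455--492.

\bibitem{cmn} F. R. Cohen, J. C. Moore, and J. A. Neisendorfer, \emph{Torsion in homotopy groups}, Ann. of Math. 109 (1979), 121--168.

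\bibitem{cn} F. R. Cohen and J. A. Neisendorfer, \emph{Note on desuspending the Adams map}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 59--64.

\bibitem{dhh} C. L. Douglas, A. G. Henriques, and M. A. Hill, \emph{Homological obstructions to string orientations}, arXiv:0810.2131.

\bibitem{gray} B. Gray, \emph{A note on the Hilton--Milnor theorem}, Topology 10 (1971), 199--201.

\bibitem{hk} J. R. Harper and L. Kennard, \emph{Extending Adams' theorem from singly generated to periodic cohomology}, arXiv:2412.16340.

\bibitem{holzsager} R. Holzsager, \emph{Stable splitting of $K(G,1)$}, Proc. Amer. Math. Soc. 31 (1972), 305--306.

\bibitem{kennard} L. Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. 17 (2013), 563--593.

\bibitem{kmn} L. Kennard, L. Mouill\'e, and J. Nienhaus, \emph{On Hopf's conjecture and positive second intermediate Ricci curvature}, arXiv:2507.16936.

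\bibitem{liu} A. Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. 42 (1962).

\bibitem{nienhaus} J. Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem{sy} N. Shimada and T. Yamanoshita, \emph{On triviality of the mod $p$ Hopf invariant}, Japan. J. Math. 31 (1961), 1--25.

\bibitem{toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{wilking} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\end{thebibliography}

\end{document}
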